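\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\var}{\varepsilon}
\newcommand{\oeta}{\bar{\eta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\scal}{scal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Localization and vanishing for $\eta$-invariants]
{Localization and vanishing theorems for equivariant $\eta$-invariants}
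\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Atiyah--Segal fixed point formula for $\eta$-invariants and
$\eta$-forms at every element of every compact Lie group. The remainder is
a virtual character divided by the Euler class of a representation. For a
torus, we show that the $\eta$-invariant at generic elements is determined,
up to a virtual character, by the geometry near the orbits of dimension at
most one. For spin manifolds of positive scalar curvature it is determined
exactly. This rests on an extension of the Atiyah--Hirzebruch vanishing
theorem to complete spin manifolds whose scalar curvature is uniformly
positive outside a compact set.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Two basic theorems describe the equivariant index of a Dirac operator on a
closed manifold. By Atiyah and Segal \cite{ASe68}, its value at an isometry
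$g$ is an index on the fixed point set of $g$, twisted by the inverse of the
Euler class $\lambda_{-1}(N)$ of the normal bundle. By Atiyah and Hirzebruch
\cite{AH70}, it vanishes for the spin Dirac operator and a nontrivial circle
action.

The odd dimensional counterpart of the index is the reduced $\eta$-invariant
$\oeta_g$ of Atiyah--Patodi--Singer \cite{APS75} and Donnelly \cite{Do78}.
It is not a local invariant. Nevertheless, Liu and Ma \cite{LM20} found a
localization formula for it in the case of a circle action. They inverted
$\lambda_{-1}(N)$ in differential K-theory by means of the
$\gamma$-filtration. They then applied the embedding formula of
Bismut--Zhang and Liu \cite{BZ93,Liu19} and the comparison of two
equivariant $\eta$-forms \cite{LM22}. In \cite{LM26a} they proved that the
operations involved make differential K-theory, and its $T_g$-equivariant
version, into $\lambda$-rings. In \cite{LM26b} they extended the
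localization formula to tori and to $\eta$-forms.

These formulas leave two questions open. First, $g$ must lie in a torus and
have the same fixed point set as that torus, so finite groups are not
covered. Second, the remainder is an unspecified rational function. If the
torus has no fixed point, this remainder is the whole $\eta$-invariant.

We answer the first question in Theorem \ref{thm:main}. Let $D$ be a Dirac
operator on a closed oriented odd dimensional manifold $Y$, equivariant
under a compact Lie group $G$ which preserves the orientation. Let $F$ be
the fixed point set of a closed normal subgroup $H$. There are a
representation $V$ with $V^H=0$, a splitting $F\times V=N\oplus N^\perp$
and a virtual character $\chi$ of $G$ such that
\begin{align}\label{eq:0.1}
\det(1-g|_V)\,\oeta_g(D)
=\oeta_g\big(D_F\otimes\lambda_{-1}(N^\perp)\big)+\chi(g)
\qquad\text{whenever } Y^g\subset F.
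\end{align}
Passing to centralizers, one obtains a formula at every element of every
compact Lie group. The manifold $F$ need not be spin$^c$, or even
orientable. Theorem \ref{thm:forms} is the version for $\eta$-forms.

For the second question, we prove in Theorem \ref{thm:skeleton} an analogue
of the Chang--Skjelbred lemma \cite{CS74}. At generic elements of a torus,
the $\eta$-invariant depends, up to a virtual character, only on a
neighbourhood of the orbits of dimension at most one. A character must be
allowed here, since $\oeta_g$ jumps by a character when an eigenvalue
crosses zero. Theorem \ref{thm:exact} shows that for spin manifolds of
positive scalar curvature no character occurs.

The reason is a vanishing theorem. We prove in Theorem \ref{thm:vanish} and
Corollary \ref{cor:finite} that the Atiyah--Hirzebruch theorem holds on
every complete spin manifold with uniformly positive scalar curvature
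outside a compact set. Thus such a manifold has a finite isometry group as
soon as its Dirac index is nonzero. It also follows that
\begin{align}\label{eq:0.2}
\oeta_g(D_{\partial W})=\int_{W^g}\widehat{A}_g(TW)
\qquad\text{for all } g\in G,\text{ including } g=1,
\end{align}
if a connected group $G$ acts nontrivially on a compact connected spin
manifold $W$ and the \emph{boundary} has positive scalar curvature
(Corollary \ref{cor:boundary}). Kreck and Stolz \cite{KS93} had computed
such invariants for free circle actions with geodesic orbits.

Several of our tools have precedents. The proof of \eqref{eq:0.1} uses
neither the embedding formula nor the comparison formula. It is based on a
bordism from $Y\sqcup -Y$ to a sphere bundle over $F$, in the spirit of
vector bundle modification \cite{BD82,HR10} and of the geometric proof of
the Bismut--Zhang formula in \cite{FXZ09}. The proof of the vanishing
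theorem combines the deformations of Cheeger \cite{Ch73} and Witten
\cite{Wi85} with B\'erard-Bergery's computation of the scalar curvature of
a circle quotient \cite{BB83}. Other links between circle actions, the
$\widehat A$-genus and scalar curvature are due to Lott \cite{Lo00} and
Wiemeler \cite{Wie20}. Zhang \cite{Zh03} proved a mod $k$ vanishing theorem
for $\Z/k$-manifolds, and Goette \cite{Go99} computed equivariant
$\eta$-invariants of homogeneous spaces.

Section \ref{s1} collects the facts on $\eta$-invariants that we need. In
Section \ref{s2} we invert the Euler class and state the localization
formula, which is proved in Section \ref{s3}. Section \ref{s4} treats
families. Section \ref{s5} contains the vanishing theorem, and Section
\ref{s6} applies both theorems to torus actions.

\section{Equivariant $\eta$-invariants}\label{s1}

Let $G$ be a compact Lie group and $R(G)$ its ring of virtual characters.
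This ring is countable. For two functions on a subset of $G$, we write
$\equiv$ if their difference is the restriction of one element of $R(G)$.
All bundles are equivariant, and all metrics and connections are invariant.

A \emph{Dirac bundle} on a Riemannian $G$-manifold $Y$ is a Hermitian bundle
$\mE$ with a skew-adjoint Clifford action, $c(v)^2=-|v|^2$, and a Hermitian
Clifford connection. Its Dirac operator is $D=\sum c(e_i)\nabla_{e_i}$.
Suppose that $Y$ is closed, and let $A$ be the sum of $D$ and an invariant
self-adjoint endomorphism. Let $\eta_g(A)$ be the constant term at $s=0$ of
the meromorphic continuation of
$\sum_{\nu\neq0}\operatorname{sign}(\nu)|\nu|^{-s}\tr[g|_{\ker(A-\nu)}]$.
Set
\begin{align}
\oeta_g(A)=\tfrac12\big(\eta_g(A)+\tr[g|_{\ker A}]\big).
\end{align}
Then $\oeta_g(-A)\equiv-\oeta_g(A)$. If $U=U^+\oplus U^-$ is a graded
Hermitian bundle with connection, $\oeta_g(D\otimes U)$ stands for
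$\oeta_g(D\otimes U^+)-\oeta_g(D\otimes U^-)$.

Let $X$ be a compact even dimensional $G$-manifold with a graded Dirac
bundle $(\widetilde\mE,\tilde c)$, all data being products near $\partial X$.
If $\mathbf n$ is the inward unit normal, then $\widetilde\mE^+|_{\partial X}$
is a Dirac bundle for the Clifford action
$\tilde c(\mathbf n)^{-1}\tilde c(\cdot)$. Let $D_{\partial X}$ be its Dirac
operator, and let $\ind(X)\in R(G)$ be the Atiyah--Patodi--Singer index. The
next statement combines \cite{Do78} with the local equivariant index theorem
\cite[Theorem 6.16]{BGV}.

\begin{thm}\label{thm:aps}
If all components of $X^g$ have even dimension, then
\begin{align}
\ind(X)(g)=\int_{X^g}\alpha_g-\oeta_g(D_{\partial X}).
\end{align}
Here $\alpha_g$ is a Chern--Weil form of the connections on $TX|_{X^g}$ and
$\widetilde\mE|_{X^g}$, with values in the orientation line of $X^g$.
Twisting $\widetilde\mE$ by $U$ multiplies $\alpha_g$ by $\ch_g(U)$.
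\end{thm}

For the spinor bundle we write $\alpha_g=\widehat A_g(TX)$. Applied to a
cylinder, Theorem \ref{thm:aps} has the following consequence. Suppose that
$Y$ and $Y^g$ are odd dimensional, and let $U_0,U_1$ denote one bundle with
two connections. Then
\begin{align}\label{eq:conn}
\oeta_g(D\otimes U_1)\equiv\oeta_g(D\otimes U_0)
\quad\text{on the set of such $g$ with }\ \widetilde\ch_g(U_0,U_1)=0,
\end{align}
where $\widetilde\ch_g$ is the equivariant Chern--Simons form on $Y^g$.

We also use the equivariant heat expansion \cite[Chapter 1]{Gi95}. Let $B$
be an invariant endomorphism of $\mE$. As $t\to0$, a component of $Y^g$ of
dimension $d$ contributes a series in the powers $t^{k-d/2}$, $k=0,1,\dots$,
to $\tr[gBe^{-tA^2}]$. The coefficients are integrals over that component of
local densities, which are polynomial in the jets of $B$ and of the
coefficients of $A$. If $B$ is self-adjoint and $\kappa_g(u)$ is the
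coefficient of $t^{-1/2}$ in $\tr[gBe^{-t(A+uB)^2}]$, the usual variation
formula reads
\begin{align}\label{eq:var}
\oeta_g(A+B)-\oeta_g(A)\equiv-\frac1{\sqrt\pi}\int_0^1\kappa_g(u)\,du
\qquad\text{on } G.
\end{align}
The omitted character is the equivariant spectral flow.

\section{Euler classes in differential K-theory}\label{s2}

Let $Y$ be a closed Riemannian $G$-manifold, $H\subset G$ a closed normal
subgroup, and $F=Y^H$. Then $F$ is a totally geodesic $G$-submanifold,
possibly empty. Let $N$ be its normal bundle, with the connection $\nabla^N$
induced by the Levi-Civita connection.

For a real Euclidean bundle $U$, we write $\Lambda U=\Lambda^+U\oplus\Lambda^-U$
for the exterior algebra of $U\otimes\C$, graded by parity. As a graded
bundle with connection it is denoted by $\lambda_{-1}(U)$. For an orthogonal
representation $V$, the character of $\lambda_{-1}(V)$ is
\begin{align}
e_V(g)=\det(1-g|_V).
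\end{align}

\begin{defn}\label{defn:def}
A \emph{defining map} for $F$ is an equivariant map $\varphi:Y\to V$ to an
orthogonal representation of $G$ with $V^H=0$, such that
$\varphi^{-1}(0)=F$, the map $j=d\varphi|_N:N\to F\times V$ is isometric,
and $\nabla^N=j^*\circ d\circ j$.
\end{defn}

\begin{lemma}\label{lem:exist}
A defining map exists.
\end{lemma}

\begin{proof}
By Moore and Schlafly \cite{MS80}, $Y$ has an equivariant isometric
embedding into an orthogonal representation $V_0$. Since $H$ is normal,
$V=(V_0^H)^\perp$ is $G$-invariant. Let $\varphi$ be the orthogonal
projection of $Y$ to $V$. Its zero set is $F$. The fibers of $N$ contain no
nonzero $H$-fixed vector, so they lie in $V$, and $j$ is the inclusion. The
formula for $\nabla^N$ holds because the Levi-Civita connection is the
projection of $d$ to $TY$.
\end{proof}

Fix a defining map. Write $F\times V=N\oplus N^\perp$, and give $N^\perp$
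the connection obtained by projecting $d$. The next lemma adapts an
observation of Simons and Sullivan \cite{SS10}.

\begin{lemma}\label{lem:cs}
For all $g\in G$ and all $k$, the Chern--Simons form $\widetilde\ch_g$ of
the two connections on $F\times\Lambda^kV$ induced by
$\nabla^N\oplus\nabla^{N^\perp}$ and by $d$ is zero.
\end{lemma}

\begin{proof}
Let $\sigma=\mathrm{id}_N\oplus(-\mathrm{id}_{N^\perp})$ and
$\nabla=\nabla^N\oplus\nabla^{N^\perp}$. Then $d=\nabla+B$ with
$\sigma B\sigma=-B$. The off-diagonal part of $d^2=0$ is $[\nabla,B]=0$.
Hence the curvature $R_u=\nabla^2+u^2B^2$ of $\nabla+uB$ commutes with
$\sigma$. On $\Lambda^kV$, conjugation by $\Lambda^k\sigma$ therefore fixes
$g$ and $R_u$ and changes the sign of $B$. So the transgression integrand
$\tr[gB\exp(\frac{i}{2\pi}R_u)]$ vanishes on $F^g$.
\end{proof}

In the $\lambda$-ring $\widehat K^0_{T_g}(F)$ of \cite{LM26a}, Lemma
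\ref{lem:cs} says that
\begin{align}
[\lambda_{-1}(N),0]\cup[\lambda_{-1}(N^\perp),0]=e_V .
\end{align}
Thus $\lambda_{-1}(N^\perp)/e_V$ is an inverse of the Euler class in closed
form.

If $\mE$ is a Dirac bundle on $Y$ with Dirac operator $D$, then $\mE|_F$ is
a Dirac bundle on $F$, because $F$ is totally geodesic. Let $D_F$ be its
Dirac operator. We can now state the localization formula.

\begin{thm}\label{thm:main}
Suppose that $Y$ is oriented and odd dimensional, and that $G$ preserves the
orientation. For every defining map and every Dirac bundle on $Y$, there is
$\chi\in R(G)$ such that for all $g\in G$ with $Y^g\subset F$,
\begin{align}\label{eq:main}
e_V(g)\,\oeta_g(D)-\oeta_g\big(D_F\otimes\lambda_{-1}(N^\perp)\big)=\chi(g).
\end{align}
\end{thm}

To use this at a given element $h$, replace $G$ by the centralizer of $h$,
and let $H$ be the closed subgroup generated by $h$. Then $F=Y^h$, and
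$e_V(h)\neq0$ because $V^H=0$. Hence
\begin{align}
\oeta_h(D)=\frac{\oeta_h\big(D_{Y^h}\otimes\lambda_{-1}(N^\perp)\big)}{e_V(h)}
+\frac{\chi(h)}{e_V(h)}.
\end{align}
If $h$ has finite order $k$, the last term lies in $\Z[e^{2\pi i/k},1/k]$.

\section{Proof of Theorem \ref{thm:main}}\label{s3}

In this section $g$ ranges over the elements with $Y^g\subset F$. For these,
$F^g=Y^g$, and all components of this set have odd dimension.

Let $e_0=\partial/\partial s$ on $Y\times\R$. On
$\widetilde\mE=\mE\oplus\mE$, with grading $\gamma=1\oplus(-1)$, put
\begin{align}
\tilde c(e_0)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tilde c(\xi)=\begin{pmatrix}0&c(\xi)\\c(\xi)&0\end{pmatrix}
\quad(\xi\in TY).
\end{align}
On an exterior algebra, let $\tau$ be the grading and
$\hat c(v)=v\wedge{}+\iota_v$.

Let $\Sigma\to F$ be the bundle of unit vectors $x=v+se_0$ in $N\oplus\R$.
Its fibers are spheres $S^n$, where $n=\rk N$ may depend on the component.
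The connection $\nabla^N$ gives a horizontal distribution. Let $\Sigma_r$
denote $\Sigma$ with the submersion metric whose fibers have radius $r$. We
identify $T_x\Sigma_r$ isometrically with $TF\oplus x^\perp$. Put
\begin{align}
a(x)=i\tilde c(x)\ \text{ on }\widetilde\mE|_F,\qquad
b(x)=\hat c(v)+s\tau\ \text{ on }\Lambda N .
\end{align}
These operators are self-adjoint, linear in $x$, and have square $|x|^2$.
They commute on the ordinary tensor product $\widetilde\mE\otimes\Lambda N$.
Pull this bundle and its connection $\nabla$ back to $\Sigma$, and set
\begin{align}\label{eq:nabla0}
\nabla^0=\nabla+\tfrac12a(x)\,a(\nabla x)+\tfrac12b(x)\,b(\nabla x).
\end{align}
Then $\gamma$, $a(x)$ and $b(x)$ are parallel. Let $P_+=\ker(b(x)-1)$. The
bundle $\widetilde\mE^+\otimes P_+$ is a Clifford module over $T\Sigma_r$ for
$c_\Sigma(\xi)=\tilde c(x)^{-1}\tilde c(\xi)$. The connection $\nabla^0$ is
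compatible with the direct sum connection on $TF\oplus x^\perp$.

Let $A^v$ be the Dirac operator along the unit spheres. Let
$A^h=\sum c_\Sigma(f_p)\nabla^0_{f_p}$, where $(f_p)$ is an orthonormal frame
of $TF$, lifted horizontally. Horizontal transport is induced by parallel
transport in $N$ and $\mE$, so it preserves $A^v$. Moreover $c_\Sigma(f_p)$
is parallel along the fibers. Hence $A^vA^h=-A^hA^v$.

Adding to $\nabla^0$ the spin lift of the difference between the Levi-Civita
connection and the direct sum connection gives a Dirac bundle on $\Sigma_r$.
The fibers are totally geodesic, so its Dirac operator is
(cf. \cite[\S4]{BC89})
\begin{align}\label{eq:Ar}
A_r=A_r^0+rC,\qquad A^0_r=r^{-1}A^v+A^h,
\end{align}
where $C$ is a universal constant times
$\sum c_\Sigma(f_p)c_\Sigma(f_q)c_\Sigma(R^N(f_p,f_q)v)$.

\begin{lemma}\label{lem:ker}
The Dirac bundle $\ker A^v$ on $F$ is isomorphic to $\mE|_F$.
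\end{lemma}

\begin{proof}
If $n=0$, then $P_+$ has rank one at $e_0$ and rank zero at $-e_0$, and the
claim is clear. Let $n\geq1$, and work in one fiber. Choose an orthonormal
basis $e_1,\dots,e_n$ of $N$. The operators $U_k=a(e_k)b(e_k)$,
$0\leq k\leq n$, are commuting self-adjoint involutions.

For orthonormal tangent vectors $\xi,\xi'$ of the sphere, the curvature of
\eqref{eq:nabla0} is $\frac12(a(\xi)a(\xi')+b(\xi)b(\xi'))$. Also
$c_\Sigma(\xi)c_\Sigma(\xi')=-a(\xi)a(\xi')$. So the Weitzenb\"ock formula
at $x=e_0$ is
\begin{align}
(A^v)^2=(\nabla^0)^*\nabla^0+\frac12\sum_{1\leq k<l\leq n}(1-U_kU_l).
\end{align}
The same formula holds at any other point, in an orthonormal basis of its
tangent space. The last term is nonnegative. Thus every $\psi\in\ker A^v$ is
parallel, and $\psi(e_0)\in\mE\otimes\Lambda^+N$ is fixed by all $U_kU_l$
with $k,l\geq1$.

These operators permute transitively the summands $\mE\otimes e_I$ with
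$|I|$ even. So the map which sends $\psi$ to the component of $\psi(e_0)$ in
$\mE\otimes\Lambda^0N=\mE$ is a nonzero constant multiple of an isometric
embedding. It commutes with $G$, with the connections over $F$, and with the
Clifford action of $TF$.

It remains to show that $\dim\ker A^v\geq\rk\mE$. The operator
$\gamma a(e_k)$ anticommutes with $U_k$ and commutes with the other $U_l$.
Hence the $2^{n+1}$ joint eigenspaces of $U_0,\dots,U_n$ in
$\widetilde\mE\otimes\Lambda N$ all have dimension $\rk\mE$. Let $\omega$ be
fixed by all $U_k$. Then $a(x)\omega=b(x)\omega$ for all $x$, and for
$\xi\perp x$,
\begin{align}
a(x)a(\xi)\omega=b(\xi)b(x)\omega=-b(x)b(\xi)\omega .
\end{align}
By \eqref{eq:nabla0}, the constant section $\omega$ is parallel. Therefore
$(1+\gamma)(1+b(x))\omega$ lies in $\ker A^v$. Its value at $e_0$ is
$\omega+\gamma\omega+\tau\omega+\gamma\tau\omega$. These four terms lie in
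distinct joint eigenspaces, so the value is nonzero if $\omega\neq0$.
\end{proof}

\begin{lemma}\label{lem:split}
For every $r>0$, $\oeta_g(A^0_r)=\oeta_g(D_F)$.
\end{lemma}

\begin{proof}
Decompose the sections according to the eigenbundles $\mathcal H_\nu$ of
$|A^v|$. These are Dirac bundles of finite rank on $F$, with Dirac operator
$A^h$. By Lemma \ref{lem:ker}, $A^0_r$ acts on the sections of
$\mathcal H_0$ as $D_F$.

Let $\nu>0$. Then $A^0_r$ is invertible on the sections of $\mathcal H_\nu$.
On the orthogonal complement of $\ker A^h$, the operator $A^vA^h$ is
injective, commutes with $G$ and anticommutes with $A^0_r$. So this part
does not contribute to the $\eta$-series. The contribution of $\ker A^h$ is
$(\nu/r)^{-s}$ times
\begin{align}
\tr\big[g\operatorname{sign}(A^v)|_{\ker A^h}\big]
=\tr\big[g\operatorname{sign}(A^v)\,e^{-t(A^h)^2}\big].
\end{align}
This is the McKean--Singer formula on $\mathcal H_\nu$ for the grading
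$\operatorname{sign}(A^v)$. Since $F^g$ is odd dimensional, the expansion of
the right side as $t\to0$ has no constant term. So both sides vanish.
\end{proof}

We remove the term $rC$ by the invariant theory argument of Gilkey and
Atiyah--Bott--Patodi \cite{ABP73}.

\begin{lemma}\label{lem:pert}
For each $r>0$, $\oeta_g(A_r)\equiv\oeta_g(A^0_r)+\ell_g(r)$, where $\ell_g$
is a polynomial with $\ell_g(0)=0$.
\end{lemma}

\begin{proof}
Let $\ell_g(r)$ be the right side of \eqref{eq:var} for the path
\begin{align}\label{eq:path}
r(A^0_r+urC)=A^v+rA^h+ur^2C,\qquad 0\leq u\leq1.
\end{align}
Multiplying a path by a positive constant does not change $\kappa_g$, so the
congruence holds.

The set $\Sigma^g$ consists of the points $\pm e_0$ over $F^g$. Fix
$y\in F^g$, and let $d$ be the dimension of $F^g$ at $y$. Take geodesic
coordinates $z$ on $F$ centered at $y$, with the first $d$ axes tangent to
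$F^g$. Trivialize $TF$, $N$ and $\mE$ by radial parallel transport. Then $g$
and the Clifford action are given by constant matrices.

Near the fiber over $y$, the operators are determined by the metric
coefficients $g_{pq}(z)$ and by two connection forms. One is that of $N$.
The other is the part of the connection form of $\mE$ which commutes with
the Clifford action of $TF\oplus N$. We write $\Gamma_p(z)$ for either. Let
$J$ be the collection of Taylor coefficients
\begin{align}\label{eq:jets}
\partial^\alpha g_{pq}(0),\ |\alpha|\geq2,\ \text{of weight }|\alpha|;\qquad
\partial^\alpha\Gamma_p(0),\ |\alpha|\geq1,\ \text{of weight }|\alpha|+1.
\end{align}
For $r=1$, the densities of $\kappa_g(u)$ at the two points over $y$ add up
to a polynomial $Q(J)$. The path \eqref{eq:path} is the path with $r=1$ for
the metric $r^{-2}g^{TF}$. Thus the part of $Q$ of weight $w$ contributes a
multiple of $r^{w-d}$ to $\ell_g(r)$. We must show that only weights $w>d$
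occur.

Let $e\in T_yF^g$ be a unit vector, and $\sigma_e$ the reflection in
$e^\perp$. Conjugation by $c_\Sigma(e)$ sends $c_\Sigma(\xi)$ to
$-c_\Sigma(\sigma_e\xi)$ and $A^v$ to $-A^v$. It commutes with $g$, with
Clifford linear endomorphisms of $\mE_y$, and with the action of
$\mathfrak{so}(N_y)$ on sections over the sphere. Combined with the change
of coordinates $z\mapsto\sigma_ez$, it therefore takes the path defined by
$J$ to the negative of the path defined by $\sigma_e^*J$. So
$Q(\sigma_e^*J)=-Q(J)$. Since reflections generate $O(d)$, the polynomial
$Q$ transforms under $O(d)$ by the determinant.

The possible values of $J$ form an $O(d)$-invariant linear space of tensors,
cut out by the radial gauge conditions and by invariance under $g$. Extend
$Q$ by orthogonal projection to all tensors with the symmetries visible in
\eqref{eq:jets}. By Weyl's theorem, $Q$ is a combination of complete
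contractions in which $d$ indices tangent to $F^g$ are alternated.

Each variable in \eqref{eq:jets} is symmetric in the indices of $\alpha$,
and $g_{pq}$ is symmetric in $p,q$. So in a nonzero contraction each
variable carries at most two alternated indices. As $d$ is odd, there are at
least $(d+1)/2$ variables. Each has weight at least two, so $w\geq d+1$.
\end{proof}

These three lemmas involve only $\mE|_F$. They remain true after twisting by
$\Lambda^\pm N^\perp$.

\begin{lemma}\label{lem:bord}
For each sufficiently small $r>0$,
$e_V(g)\,\oeta_g(D)\equiv\oeta_g\big(A_r\otimes\lambda_{-1}(N^\perp)\big)$.
\end{lemma}

\begin{proof}
Identify a neighbourhood of $F$ with a disc bundle in $N$. Over it, identify
$TY$ and $\mE$ with pull-backs from $F$ by radial parallel transport. Since
$\varphi(v)=j(v)+O(|v|^2)$, we may modify $\varphi$ equivariantly, keeping
its zero set, so that $\varphi(v)=j(v)$ near $F$. For small $r$, put
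\begin{align}
X=\big(Y\times[-1,1]\big)\setminus\{(v,s):|v|^2+s^2<r^2\}.
\end{align}
Its boundary consists of $Y\times\{\pm1\}$ and $\Sigma$. The self-adjoint
operator $\hat c(\varphi)+s\tau$ on $\Lambda V$ has square
$|\varphi|^2+s^2$, so it is invertible on $X$. Let $P\to X$ be its positive
eigenbundle.

Over $Y\times\{\pm1\}$, normalized orthogonal projection identifies $P$ with
$\Lambda^\pm V$, and this identification is the identity over $F$. Over
$\Sigma$,
\begin{align}\label{eq:P}
P=(P_+\otimes\Lambda^+N^\perp)\oplus(P_-\otimes\Lambda^-N^\perp),
\qquad P_-=\ker(\hat c(v)-s\tau-1)\subset\Lambda N.
\end{align}
Choose a connection on $P$ which is trivial over $Y\times\{\pm1\}$ and is
induced by $\nabla^N\oplus\nabla^{N^\perp}$ over $\Sigma$. Choose a metric on
$X$ which induces the given metric on $Y\times\{\pm1\}$ and that of
$\Sigma_r$ on $\Sigma$, with the usual normal vectors. We take both to be
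products near the boundary.

Along $\Sigma$, the identification $TX=TF\oplus N\oplus\R$ is an isometry
from the new metric to the old one. It is close to the identity, and equal
to it at the poles $\pm e_0$. It therefore extends to an equivariant
isometry over $X$ which is the identity on $Y\times\{\pm1\}$. This makes
$\widetilde\mE$ a Clifford module for the new metric. Give it a Clifford
connection, a product near the boundary, which restricts to the given one on
$Y\times\{\pm1\}$ and to the one used in \eqref{eq:Ar} on $\Sigma$.

We apply Theorem \ref{thm:aps} to $\widetilde\mE\otimes P$. The boundary
operators at $s=-1$ and $s=1$ are $D\otimes\Lambda^-V$ and
$-D\otimes\Lambda^+V$. On the first summand of \eqref{eq:P} the boundary
operator is $A_r\otimes\Lambda^+N^\perp$. The reflection $s\mapsto-s$ of
$\Sigma$ exchanges $P_+$ and $P_-$. Its lift $\tilde c(e_0)\tilde c(x)$ to
$\widetilde\mE^+$ preserves the connection and reverses the sign of
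$c_\Sigma$. So on the second summand the operator is equivalent to
$-A_r\otimes\Lambda^-N^\perp$. Therefore
\begin{align}
\oeta_g\big(A_r\otimes\lambda_{-1}(N^\perp)\big)-e_V(g)\,\oeta_g(D)
\equiv\int_{X^g}\alpha_g .
\end{align}

Now $X^g=Y^g\times([-1,-r]\cup[r,1])$. Over each of these two cylinders,
$TX$, the Clifford module $\widetilde\mE$ and $P=\Lambda^\pm V$ are pulled
back from $Y^g$. Hence the integral over a cylinder is a Chern--Simons
integral on $Y^g$, which compares the connections at its two ends.

The pole sections of $\Sigma_r$ are totally geodesic, with normal connection
$\nabla^N$. So at both ends the connection on $TX$ is
$\nabla^{TF}\oplus\nabla^N\oplus d$, and the connection on $\widetilde\mE$
is the given one. Only the connections on $P$ differ, and they are those of
Lemma \ref{lem:cs}. The integral is thus zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
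Let $\Delta(g)$ be the left side of \eqref{eq:main}. By Lemmas
\ref{lem:split}--\ref{lem:bord}, for $0<r\leq r_0$ there is $\chi_r\in R(G)$,
independent of $g$, such that $\Delta(g)-\chi_r(g)$ is a polynomial in $r$
without constant term. For fixed $g$, the function $r\mapsto\chi_r(g)$ is
then continuous and takes countably many values. So it is constant, and
letting $r\to0$ shows that it equals $\Delta(g)$. Take $\chi=\chi_{r_0}$.
\end{proof}

\section{$\eta$-forms}\label{s4}

Let $\pi:W\to B$ be an equivariant fiber bundle of closed manifolds, where
$G$ acts trivially on $B$. Suppose that the vertical tangent bundle $TZ$ is
equivariantly spin$^c$. Let $\mF$ be a geometric family on it, given by a
vertical metric, a horizontal distribution and a twisted spinor bundle with
connection \cite{Liu21,LM26b}.

Let $h\in G$ be central, let $H$ be the closed subgroup that it generates,
and put $F=W^h$. The fibers $Z^h$ of $F\to B$ are orientable and have even
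codimension, but they need not be spin$^c$. Restriction gives a family
$\mF_F$ of Clifford modules in the sense of \cite[\S1]{Liu19}. Choose a
defining map for $F$ with respect to a submersion metric on $W$, and set
\begin{align}
\mG=\mF\otimes\lambda_{-1}(V)
+\big(\mF_F\otimes\lambda_{-1}(N^\perp)\big)^{\mathrm{op}} .
\end{align}
Here $+$ is the disjoint union, and $\mathrm{op}$ reverses the grading.

A \emph{perturbation} $\mA$ of $\mG$ is a smooth invariant family of bounded
self-adjoint pseudodifferential operators, of the same parity as the
fiberwise Dirac operators, whose addition makes these invertible. If the
index vanishes and $\dim Z>0$, a perturbation exists. It defines an
$\eta$-form $\tilde\eta_g(\mG,\mA)\in\Omega^\bullet(B,\C)/\mathrm{Im}\,d$
\cite{Liu21}.

We need one case of Liu's functoriality theorem \cite{Liu21}, stated for
Clifford modules in \cite[\S1.4]{Liu19}. Let $f:S\to B$ be a smooth map from
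a closed spin$^c$ manifold such that $\dim S+\dim Z$ is odd. Let $U$ be a
Hermitian bundle with connection on $S$. Let $D_\var$ be the Dirac operator
on the total space of $f^*\mG$, for the metric $\var^{-2}g^{TS}$ on the
base. Then for each $\var>0$,
\begin{align}\label{eq:funct}
\oeta_g(D_\var\otimes U)\equiv
\int_S\td(S)\ch(U)\,f^*\tilde\eta_g(\mG,\mA)+\mathrm{cs}_g(\var)
\qquad\text{on }G.
\end{align}
The last term is the Chern--Simons integral which compares the Levi-Civita
connection with the direct sum connection. It is continuous in $\var$. It
tends to zero with $\var$, since the limit of the Levi-Civita connections
differs from the direct sum connection by a strictly triangular term.

\begin{thm}\label{thm:forms}
The index of $\mG$ in $K^\bullet_G(B)$ is zero. For every perturbation $\mA$
there is $x\in K_G^{\bullet+1}(B)$ such that for all $g\in G$ with
$W^g\subset F$,
\begin{align}
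\tilde\eta_g(\mG,\mA)=\ch_g(x)\qquad\text{modulo exact forms.}
\end{align}
\end{thm}

\begin{proof}
Let $\sigma\in K^\bullet_G(TZ)$ be the symbol of $\mF$. The Koszul complex
of $\varphi$ gives a representative of $e_V\sigma$ supported over $F$. Write
a nearby point of $TZ$ as $(\xi,v,v')$, with $\xi\in TZ^h$, position $v\in N$
and normal component $v'\in N$. For $0\leq t\leq1$, take the product of
$\sigma(\xi,(1-t)v')$, the Koszul complex of $v+itv'$, and
$\lambda_{-1}(N^\perp)$. This is a homotopy from $e_V\sigma$ to the direct
image of $\sigma|_{TZ^h}\cdot\lambda_{-1}(N^\perp)$. The first claim follows
from the families index theorem \cite{AS71}.

Let $I_g(S,f,U)$ be the integral in \eqref{eq:funct}, where $W^g\subset F$.
For every $\var$, the normal connection of $f^*F$ in $f^*W$ is the
restriction of the vertical connection. So the defining map pulls back to a
defining map, and Theorem \ref{thm:main} gives
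$\oeta_g(D_\var\otimes U)\equiv0$. Hence
$I_g+\mathrm{cs}_g(\var)=\chi_\var(g)$ for some $\chi_\var\in R(G)$. As
before, continuity and countability show that $\chi_\var(g)$ is independent
of $\var$. Thus
\begin{align}\label{eq:pair}
I_g(S,f,U)\equiv0 .
\end{align}

Since $I_g$ takes countably many values, it is invariant under homotopies of
$f$. Taking round spheres for $S$ and null-homotopic maps for $f$, we see
that $\tilde\eta_g(\mG,\mA)$ is closed. The triples $(S,f,U)$ generate the
K-homology of $B$ in the given parity \cite{BD82}. Modulo torsion, this
group is dual to $K^{\bullet+1}(B)$. Choose dual bases $(z_k)$ and $(x_k)$.
By \eqref{eq:pair}, the pairing of $\tilde\eta_g(\mG,\mA)$ with $z_k$ is
$\chi_k(g)$ for some $\chi_k\in R(G)$. Then $x=\sum_k\chi_kx_k$ has the
required property.
\end{proof}

\section{Positive scalar curvature}\label{s5}

Let $(M,g^{TM})$ be a complete connected spin manifold of even dimension,
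with a nontrivial isometric action of $S^1$ lifted to the spinors. Let $K$
be the Killing field which generates the action on functions. Let $E$ be an
equivariant Hermitian bundle with connection, and let $\mathcal L_K$ generate
the action on sections. A section has weight $\lambda$ if
$\mathcal L_K=i\lambda$ on it. The moment $\mu$ is the Hermitian endomorphism
of $E$ defined by $\mathcal L_K-\nabla^E_K=i\mu$.

\begin{thm}\label{thm:vanish}
Suppose that outside a compact set $E$ is flat and $\scal\geq\sigma$ for
some constant $\sigma>0$. Suppose that $\mu_-\leq\mu\leq\mu_+$ on $M$, for
constants $\mu_\pm$. Then every weight $\lambda$ which occurs in the
equivariant $L^2$-index of $D\otimes E$ satisfies $\mu_-<\lambda<\mu_+$.
\end{thm}

\begin{proof}
Let $M_0$ be a compact invariant set outside which the assumptions hold. Let
$C\geq1$ be a dimensional constant such that $|c(\omega)|\leq C|\omega|$ for
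all $2$-forms $\omega$, possibly with values in $\mathrm{End}(E)$. We work
with sections of a fixed weight $\lambda$.

\emph{Step 1: shrinking the orbits.} For $\var>0$, put
\begin{align}
w=(|K|^2+\var^2)^{1/2},\qquad
g^{TM}_\var=g^{TM}-w^{-2}K^\flat\otimes K^\flat,\qquad
\Omega=d(w^{-2}K^\flat).
\end{align}
Quantities without the subscript $\var$ refer to $g^{TM}$. The dual metric
of $g^{TM}_\var$ is the dual metric of $g^{TM}$ plus $\var^{-2}K\otimes K$.
So $|\omega|_\var\geq|\omega|$ for every form $\omega$, and $|df|_\var=|df|$
for every invariant function $f$. In particular $g^{TM}_\var$ is complete.

The metric $g^{TM}_\var$ is the quotient of $g^{TM}+\var^2d\theta^2$ on
$M\times S^1$ by the flow of $K+\partial_\theta$. This field has length $w$,
and the curvature form of the quotient map is $\Omega$. O'Neill's formula
gives, with $\Delta_\var=d^*d$,
\begin{align}\label{eq:scal}
\scal_\var=\scal+\tfrac12w^2|\Omega|_\var^2-2w^{-1}\Delta_\var w .
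\end{align}
Below, integrals and operators refer to $g^{TM}_\var$. For a compactly
supported twisted spinor $\psi$,
\begin{align}
-\frac12\int\frac{\Delta_\var w}{w}|\psi|^2
=\frac12\int\Big(|d\log w|^2|\psi|^2
-\big\langle d\log w,d|\psi|^2\big\rangle_\var\Big)
\geq-\frac12\|\nabla\psi\|^2 .
\end{align}
So the Lichnerowicz formula for the twisted Dirac operator $D_\var$ yields
\begin{align}\label{eq:lich}
\|D_\var\psi\|^2\geq\int\Big(\frac{\scal}4+\frac{w^2|\Omega|_\var^2}8
-C|R^E|_\var\Big)|\psi|^2 .
\end{align}

\emph{Step 2: the index does not change.} The metrics depend smoothly on
$t=\var^{-2}\in[0,\infty)$, and $t=0$ gives $g^{TM}$. By \eqref{eq:lich},
$\|D_\var\psi\|^2\geq\frac\sigma4\|\psi\|^2$ for all $t$ if $\psi$ is
supported outside $M_0$. Thus the spectrum of $D_\var^2$ below $\sigma/4$ is
discrete, and $D_\var$ is Fredholm \cite{GL83}. Let $\nu_j^\pm(t)$ be the
min-max values of $D_\var^2$ on spinors of weight $\lambda$ and chirality
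$\pm$.

Given $\kappa>0$, choose invariant functions with $f_0^2+f_1^2=1$ and
$|df_0|^2+|df_1|^2\leq\kappa$, such that $f_0$ has compact support and
equals $1$ near $M_0$. Then
\begin{align}
\|D_\var(f_0\psi)\|^2+\|D_\var(f_1\psi)\|^2
\leq\|D_\var\psi\|^2+\kappa\|\psi\|^2 .
\end{align}
Let $\tilde\nu^\pm_j(t)$ be the Dirichlet eigenvalues on a relatively
compact invariant neighbourhood of the support of $f_0$. They are continuous
in $t$, and the min-max principle gives
\begin{align}
\min(\tilde\nu_j^\pm,\sigma/4)-\kappa\leq\nu_j^\pm\leq\tilde\nu_j^\pm .
\end{align}
Since $\kappa$ is arbitrary, $\min(\nu_j^\pm,\sigma/4)$ is continuous in
$t$. For any $\nu\in(0,\sigma/4)$, the index in weight $\lambda$ is
$\#\{j:\nu_j^+<\nu\}-\#\{j:\nu_j^-<\nu\}$. It is therefore locally constant
in $t$, hence constant.

\emph{Step 3: adding a potential.} Let $\beta=\var w^{-2}K^\flat$, the form
dual to $K/\var$ for $g^{TM}_\var$. Then $|\beta|_\var=|K|/w\leq1$ and
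$d\beta=\var\Omega$. For a real invariant function $m$ of compact support,
$D_{\var,m}=D_\var+im\,c(\beta)$ has the same equivariant index as $D_\var$.
The field $mK$ is divergence free, and on twisted spinors
$\mathcal L_K=\nabla_K-\frac14\var^2c(\Omega)+i\mu$. In weight $\lambda$ we
thus have
\begin{align}\label{eq:square}
D_{\var,m}^2=D_\var^2+\frac{m^2|K|^2}{w^2}+i\,c(dm\wedge\beta)
+\frac i2m\var\,c(\Omega)+\frac{2m}\var(\lambda-\mu).
\end{align}

By completeness, there is an invariant function $\rho:M\to[0,1]$ of compact
support $M_1$, equal to $1$ on $M_0$, with
$\frac\pi2C|d\rho|\leq\frac18\min(1,\sigma)$. We claim that there is
$\delta>0$ such that, for small $\var$ and $|m|\leq\delta/\var$,
\begin{align}\label{eq:key}
\frac{w^2|\Omega|_\var^2}8+\frac{m^2|K|^2}{w^2}-C|m|\var|\Omega|_\var
\geq\frac{m^2}4\qquad\text{on }M_1 .
\end{align}

Where $|K|\geq3C\var$, we have $|K|^2/w^2\geq\frac12$ and
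$C^2\var^2\leq w^2/8$. Then \eqref{eq:key} follows from
$C|m|\var|\Omega|_\var\leq\frac14m^2+C^2\var^2|\Omega|_\var^2$.

Consider the points of $M_1$ where $|K|\leq3C\var$. A nonzero Killing field
on a connected manifold has no common zero with $dK^\flat$. So
$|dK^\flat|\geq c_0>0$ at these points for all small $\var$. From
$\iota_KdK^\flat=-d|K|^2$ we get
\begin{align}
\Omega=w^{-2}dK^\flat-w^{-4}K^\flat\wedge\iota_KdK^\flat .
\end{align}
The operator $K^\flat\wedge\iota_K$ is $|K|^2$ times an orthogonal
projection. Hence
\begin{align}
|\Omega|_\var\geq|\Omega|\geq\var^2w^{-4}|dK^\flat|\geq c_1\var^{-2},
\qquad c_1=c_0/(100C^4).
\end{align}
Take $\delta=c_1/(16C)$. Then $16C|m|\leq\var|\Omega|_\var$, so the left side
of \eqref{eq:key} is at least $\var^2|\Omega|_\var^2/16\geq m^2$. This proves
the claim.

\emph{Step 4: conclusion.} Suppose that $\lambda\geq\mu_+$ or
$\lambda\leq\mu_-$. Put
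\begin{align}
m=\pm\tan\big(\rho\arctan(\delta/\var)\big),
\end{align}
with the sign chosen so that $m(\lambda-\mu)\geq0$. Then
$|m|\leq\delta/\var$, with equality on $M_0$, and
$C|dm|\leq\frac\pi2C(1+m^2)|d\rho|\leq(\sigma+m^2)/8$. By \eqref{eq:lich},
\eqref{eq:square} and \eqref{eq:key},
\begin{align}
\|D_{\var,m}\psi\|^2\geq\int\Big(\frac{\scal}4-\frac\sigma8+\frac{m^2}8
-C|R^E|_\var\Big)|\psi|^2 .
\end{align}
Outside $M_0$ the bracket is at least $\sigma/8$. On $M_0$ we have
$m^2=\delta^2\var^{-2}$, while $|R^E|_\var=O(\var^{-1})$. So for small
$\var$ the bracket is at least $\sigma/8$ everywhere. Compactly supported
sections form a core, so $D_{\var,m}$ is invertible in weight $\lambda$. By
Step 2, this weight does not occur in the index of $D\otimes E$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $M$ be a complete connected even dimensional spin manifold whose scalar
curvature is uniformly positive outside a compact set. Let a compact
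connected group $G$ act nontrivially by isometries, with a lift to the
spinors. Then the $L^2$-index of the Dirac operator is zero in $R(G)$.
Consequently, if the ordinary $L^2$-index of such an $M$ is nonzero, its
isometry group is finite.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:vanish} with $E=\C$ and $\mu_\pm=0$. The index
vanishes on every circle of $G$ which acts nontrivially. The union of these
circles is dense in $G$, which gives the first claim.

If the ordinary index is nonzero, then $\{\scal\leq0\}$ is nonempty by the
Lichnerowicz formula. This set is compact and invariant under all
isometries, so the isometry group is a compact Lie group. If it were
infinite it would contain a circle, whose double cover acts on the spinors.
This contradicts the first claim.
\end{proof}

\begin{cor}\label{cor:boundary}
Let a compact connected group $G$ act on a compact even dimensional spin
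manifold $W$ and on its spinors, nontrivially on each component. Suppose
that the invariant metric is a product near $\partial W$ and has positive
scalar curvature on $\partial W$. Then $\ind(W)=0$, and \eqref{eq:0.2} holds.
\end{cor}

\begin{proof}
The boundary operator is invertible. So $\ind(W)$ is the $L^2$-index on $W$
with cylindrical ends attached \cite{APS75}. Apply Corollary
\ref{cor:finite} to each component, and then Theorem \ref{thm:aps}.
\end{proof}

In particular, the Kreck--Stolz invariant of $\partial W$, when it is
defined, equals the topological term $t(W)$ of \cite{KS93}. Taking a cylinder
for $W$, we also see that on a connected odd dimensional spin manifold, two
metrics of positive scalar curvature have relative index zero if they are
invariant under the same nontrivial circle action.

\section{Torus actions}\label{s6}

Let $T$ be a torus acting on a closed oriented odd dimensional manifold $Y$
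with a Dirac bundle. Apply Theorem \ref{thm:main} with $G=H=T$. The group
acts trivially on $Y^T$, so the $\eta$-invariant of the fixed point set in
\eqref{eq:main} is a finite real combination of characters. Hence there is a
rational function
\begin{align}
\Xi_Y\in e_V^{-1}\big(\R\otimes R(T)\big)
\end{align}
with $\oeta_g(D)=\Xi_Y(g)$ for all topological generators $g$ of $T$. The
same equality holds at every $h$ with $Y^h=Y^T$. Indeed, taking for $H$ the
closed subgroup generated by $h$ gives a formula for the same rational
function, with a denominator which is nonzero at $h$. This rationality is
due to Liu and Ma \cite{LM20,LM26b} in the spin$^c$ case.

Let $Y_1\subset Y$ be the union of the orbits of dimension at most one. We
say that $Y$ and $Y'$ \emph{agree near the one-skeleton} if there is an
equivariant isometry between invariant neighbourhoods of $Y_1$ and $Y_1'$,
covered by an equivariant isomorphism of Dirac bundles.

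\begin{thm}\label{thm:skeleton}
If $Y$ and $Y'$ agree near the one-skeleton, then $\Xi_Y-\Xi_{Y'}\in R(T)$.
In particular, $\Xi_Y\in R(T)$ if all orbits have dimension at least two.
\end{thm}

\begin{proof}
Let $h\in T$ generate a closed subgroup $H$ of codimension at most one. Then
$F=Y^h$ is odd dimensional and lies in $Y_1$. So $F$, $N$ and $D_F$ are the
same for $Y$ and $Y'$. Choose defining maps with values in $V$ and $V'$, and
with complements $N^\perp$ and $N'^\perp$. On the topological generators of
$T$, Theorem \ref{thm:main}, Lemma \ref{lem:cs} and \eqref{eq:conn} give
\begin{align}
e_Ve_{V'}\Xi_Y\equiv e_{V'}\,\oeta_g\big(D_F\otimes\lambda_{-1}(N^\perp)\big)
\equiv\oeta_g\big(D_F\otimes\lambda_{-1}(N^\perp\oplus N\oplus N'^\perp)\big).
\end{align}
The right side is symmetric in $Y$ and $Y'$. Therefore
\begin{align}\label{eq:denom}
e_Ve_{V'}(\Xi_Y-\Xi_{Y'})\in R(T),\qquad (e_Ve_{V'})(h)\neq0 .
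\end{align}

The Laurent polynomial ring $R(T)$ has unique factorization. By
\eqref{eq:denom} with $H=T$, we can write $\Xi_Y-\Xi_{Y'}=p/q$ with coprime
$p,q\in R(T)$. Moreover $q$ divides every product $e_Ve_{V'}$ which occurs in
\eqref{eq:denom}. So any prime factor of $q$ has the form $\Phi_k(\theta)$,
where $\Phi_k$ is a cyclotomic polynomial and $\theta$ is a primitive
character of $T$.

Suppose that there is such a factor. Complete $\theta$ to a coordinate
system on $T$. Choose $h$ with $\theta(h)=e^{2\pi i/k}$ and with the other
coordinates generic. It generates a closed subgroup of codimension one, and
$q(h)=0$. This contradicts \eqref{eq:denom}, so $q$ is a unit. The last
assertion is the case $Y'=\emptyset$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $Y$ be a closed odd dimensional spin $T$-manifold with an invariant
metric of positive scalar curvature. Suppose that the action is nontrivial
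on each component and lifts to the spinors, and let $D$ be the spin Dirac
operator. Then for all $\zeta\in\mathrm{Hom}(S^1,T)$ outside finitely many
hyperplanes, the rational function $\Xi_Y(\zeta(z))$ vanishes at $z=0$ and
at $z=\infty$.

If two such manifolds agree near the one-skeleton, then $\Xi_Y=\Xi_{Y'}$. If
all orbits of $Y$ have dimension at least two, then $\Xi_Y=0$.
\end{thm}

\begin{proof}
We first remove the fixed points by a bordism. The normal bundle of
$F=Y^T$ is a sum of complex bundles $N_\theta$, on which $T$ acts by
nontrivial characters $\theta$, and $TF\oplus N$ is spin. The bordism groups
of such data are the homotopy groups of the Thom spectrum of an oriented
bundle over $B\mathrm{Spin}\times\prod_\theta BU(\rk N_\theta)$. Its rational
homology lies in even degrees, and $F$ is odd dimensional. So for some
$k\geq1$, the disjoint union $kF$ bounds a manifold $Z$, without closed
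components, over which these data extend.

Attach the disc bundle of $N$ over $Z$ to $kY\times[0,1]$, along a tubular
neighbourhood of $kF\times\{1\}$. We obtain a spin $T$-manifold $W$ with
$W^T\simeq Z$. The action lifts to its spinors, since it does so on $kY$,
which meets every component. The boundary of $W$ consists of $kY$ and a
manifold $Y_0$ without fixed points, which also meets every component. We
orient $W$ so that the boundary operator on $kY$ is $D$, and extend the
metric of $kY$ to an invariant metric which is a product near the boundary.

By Lemma \ref{lem:exist}, there is a nowhere vanishing equivariant map
$\varphi:Y_0\to V$ with $V^T=0$. Let $X=W\cup_{Y_0}(-W)$. Let $E\to X$ be
$\Lambda^+V$ on $W$ and $\Lambda^-V$ on $-W$, glued by
$\hat c(\varphi/|\varphi|)$. Give $E$ the trivial connections outside a
collar of $Y_0$, and an invariant convex combination of them on the collar.
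The operator $D$ is invertible. So Theorem \ref{thm:aps} for the spinors
twisted by $E$ gives an identity of rational functions of $g$,
\begin{align}\label{eq:final}
k\,\Xi_Y(g)=\int_Z\widehat A_g(TW)-\frac{\ind(X)(g)}{e_V(g)} .
\end{align}

Let $\zeta$ be such that all weights of $V$ and $N$ are nontrivial on
$\zeta$. In terms of Chern roots $x_{\theta,l}$ of $N_\theta$,
\begin{align}
\widehat A_g(TW)=\pm\widehat A(TZ)\prod_{\theta,l}
\Big(\theta(g)^{1/2}e^{x_{\theta,l}/2}
-\theta(g)^{-1/2}e^{-x_{\theta,l}/2}\Big)^{-1}.
\end{align}
The product is nonempty. So for $g=\zeta(z)$, the first term on the right of
\eqref{eq:final} tends to zero as $z\to0$ and as $z\to\infty$.

Let $b$ be the sum of the positive weights of $\zeta$ on $V\otimes\C$. The
weights on $\Lambda V$ lie in $[-b,b]$. The moment of a convex combination
of connections is the convex combination of their moments, so
$-b\leq\mu\leq b$ on $X$. The circle $\zeta$ has no fixed point on $Y_0$,
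because it fixes no nonzero vector of $V$. It thus acts nontrivially on each
component of $X$.

Attach cylindrical ends and apply Theorem \ref{thm:vanish}. The Laurent
polynomial $\ind(X)(\zeta(z))$ contains only powers $z^\lambda$ with
$|\lambda|<b$. The extreme terms of $e_V(\zeta(z))$ are $\pm z^{b}$ and
$\pm z^{-b}$. So the second term of \eqref{eq:final} also tends to zero,
which proves the first assertion.

If $Y$ and $Y'$ agree near the one-skeleton, then $\chi=\Xi_Y-\Xi_{Y'}$ lies
in $R(T)$ by Theorem \ref{thm:skeleton}. For generic $\zeta$, the Laurent
polynomial $\chi(\zeta(z))$ vanishes at $0$ and at $\infty$, so it is zero.
A generic $\zeta$ also separates the characters which occur in $\chi$. Hence
$\chi=0$. The last assertion is again the case $Y'=\emptyset$.
\end{proof}

\end{document}
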